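\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\te}{Teichm\"uller}
\newcommand{\h}{\mathbb{H}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\widehat{\mathbb{R}}}
\newcommand{\qe}{\widehat{\mathbb{Q}}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\met}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Asymptotic and integrable Teichm\"uller spaces through shears]
{Bi-Lipschitz characterization of the asymptotic and integrable
Teichm\"uller spaces through shears}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
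We prove that the shear metric and the \te\ metric are bi-Lipschitz
equivalent on bounded sets, both on the asymptotic and on the universal
\te\ space of the disk. One constant grows linearly with the shear norm
and the other exponentially, and both types of growth are necessary.
We also show that, for $1<q<\infty$, the shears on the Farey tesselation
map the $q$-integrable \te\ space homeomorphically onto an explicit
Banach space. In particular, the Weil--Petersson class is a Hilbert
space in shear coordinates. The proofs rest on a new bi-Lipschitz
extension of a quasisymmetric map, built directly from its shears.
\end{abstract}

\maketitle

\section{Introduction}

Let $\h$ be the upper half-plane, which we use in place of the unit
disk, with boundary circle $\re$, hyperbolic distance $d$ and hyperbolic
area $dA$. Let $T$ be the universal \te\ space, that is, the set of
quasisymmetric homeomorphisms of $\re$ fixing $0,1,\infty$. The
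asymptotic \te\ space $AT$ is obtained by identifying $h$ and $h'$ when
$h'\circ h^{-1}$ is a symmetric homeomorphism of the circle.
Penner \cite{Penner} introduced shear coordinates for circle
homeomorphisms and asked how classes of homeomorphisms can be recognized
from them. \v{S}ari\'c \cite{Saric10,Saric21} described $T$ and its
topology in these coordinates, and Fan and Hu \cite{FanHu} did the same
for $AT$. Those results are proved by compactness arguments and give no
estimates. In this paper we replace the topological equivalence by
two-sided estimates, and we extend the description to the integrable
\te\ spaces. We begin with the definitions.

For a quasiconformal map $f$ of $\h$, let $\mu_f$ be its Beltrami
coefficient, $K_f=(1+|\mu_f|)/(1-|\mu_f|)$ its pointwise dilatation and
$K(f)=\|K_f\|_\infty$. Let $H(f)$ be the infimum of $K(f|_{\h\setminus E})$
over compact sets $E$. The \te\ metrics are
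\[
d_T(h,h')=\tfrac12\inf_f\log K(f),\qquad
d_{AT}([h],[h'])=\tfrac12\inf_f\log H(f),
\]
where $f$ runs over the quasiconformal extensions of $h'\circ h^{-1}$.
They are complete metrics on $T$ and $AT$; see \cite{GS,EGL}.

Let $\f$ be the set of edges of the Farey tesselation. For each tip
$p\in\qe=\mathbb{Q}\cup\{\infty\}$ fix $A_p\in PSL(2,\z)$ with
$A_p(\infty)=p$, taking $A_\infty=id$. The fan at $p$ consists of the
edges $e^p_n$ joining $p$ to $A_p(n)$, $n\in\z$. We put
\[
cr(a,b,c,d)=\frac{(b-a)(d-c)}{(c-b)(d-a)},
\]
and we let $\Q$ be the family of the quadruples
\[
(p;m,k)=\big(p,A_p(m-k),A_p(m),A_p(m+k)\big),\qquad p\in\qe,\ m\in\z,\ k\ge1 .
\]
The shear function of $h$ is $s(e^p_m)=\log cr(h(p;m,1))$. Every function
$s:\f\to\R$ arises in this way from a unique injection $h_s:\qe\to\re$
that preserves the cyclic order and fixes $0,1,\infty$ \cite{Penner}.
Write $\sigma_s(Q)=\log cr(h_s(Q))$. If $(u_n)=(u^p_n)$ is a sequence
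with $u_n-u_{n-1}=s(e^p_n)$, then
\begin{equation}\label{sigma}
\sigma_s(p;m,k)=\log\frac{e^{u_m}+\dots+e^{u_{m+k-1}}}
{e^{u_{m-k}}+\dots+e^{u_{m-1}}}.
\end{equation}
This is $\log s(p;m,k-1)$ in the notation of \cite[(1.1)]{FanHu}.

The generation $g(e)$ of an edge is the least number of reflections
needed to produce it from a side of the triangle $(0,1,\infty)$. For
$Q=(p;m,k)$ let $g(Q)=\min\{g(e^p_{m-k}),g(e^p_{m+k})\}$. The shear metric
and the asymptotic shear pseudometric are
\[
d_S(s,s')=\sup_{Q\in\Q}|\sigma_s(Q)-\sigma_{s'}(Q)|,\qquad
d_{AS}(s,s')=\lim_{N\to\infty}\sup_{g(Q)\ge N}|\sigma_s(Q)-\sigma_{s'}(Q)|,
\]
and $d_S(s,0)$ is the shear norm of $s$. Our limit is uniform in the tip.
The formula displayed in \cite[\S5]{FanHu} takes the limit in each fan
before the supremum over the tips, but the proofs there use uniformity,
and Example \ref{ex3} shows that it cannot be omitted.

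With this reading, Theorems 1 and 2 of \cite{FanHu} say that
$d_{AS}(s,s')=0$ exactly when $[h]=[h']$, and that $d_{AS}$ and $d_{AT}$
have the same convergent sequences. Our first result strengthens both.
Throughout, $C$ denotes a positive constant that may change from line to
line. It is universal unless parameters are indicated.

\begin{theorem}\label{bilip}
Let $h,h'\in T$ have shear functions $s,s'$, and let $M$ be the larger of
$d_{AS}(s,0)$ and $d_{AS}(s',0)$. Then
\begin{equation}\label{main1}
\frac{d_{AS}(s,s')}{2(5+M)}\le d_{AT}([h],[h'])\le Ce^{CM}d_{AS}(s,s'),
\end{equation}
and
\begin{equation}\label{main2}
\tfrac12\log\big(1+\tfrac15d_{AS}(s,0)\big)\le d_{AT}([h],[id])\le C\,d_{AS}(s,0).
\end{equation}
The same statements hold with $d_S,d_T$ in place of $d_{AS},d_{AT}$.
\end{theorem}

\begin{corollary}\label{complete}
The pseudometric $d_{AS}$ induces a complete metric on $AT$. It has the
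same bounded sets as $d_{AT}$, and on each of them the two metrics are
bi-Lipschitz equivalent. The same is true of $d_S$ and $d_T$ on $T$.
\end{corollary}

Examples \ref{ex1} and \ref{ex2} show that the linear factor on the left
of \eqref{main1} has the right order, and that the factor on the right
must grow at least like $e^{M/4}$.

Next let $1<q<\infty$. Let $\M_q$ be the set of Beltrami coefficients
that lie in $L^q(dA)$, with the norm
$\|\mu\|_\infty+\|\mu\|_{L^q(dA)}$. The $q$-integrable \te\ space $T_q$ is
the image of $\M_q$ in $T$, with the quotient topology, and $T_2$ is the
Weil--Petersson class; see \cite{TT,Shen,WM}. Put
\[
D_q(h,h')=\inf_f\|K_f-1\|_{L^q(dA)},
\]
where $f$ runs over the quasiconformal extensions of $h'\circ h^{-1}$.
Thus $D_q(h,h')<\infty$ if and only if $h'\circ h^{-1}\in T_q$. We use the
grids and the dyadic subfamily of $\Q$ given by
\[
G_j=\{n\in\z:3n\equiv1\ (\mathrm{mod}\ 2^j)\},\qquad
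\D=\{(p;m,2^j):p\in\qe,\ j\ge0,\ m\in G_j\}.
\]
Each $G_j$ is a coset of $2^j\z$. The grids decrease, starting from
$G_0=\z$, and their intersection is empty.

\begin{theorem}\label{lq}
Let $1<q<\infty$, and let $h,h'\in T$ have shear functions $s,s'$ of shear
norm at most $M$. Then
\[
C(q,M)^{-1}D_q(h,h')\le\|\sigma_{s'}-\sigma_s\|_{\ell^q(\D)}\le C(q,M)D_q(h,h').
\]
In particular, $h'\circ h^{-1}\in T_q$ if and only if
$\sigma_{s'}-\sigma_s\in\ell^q(\D)$.
\end{theorem}

For membership in $T_q$ itself the condition becomes linear in the
shears. Let $\B_q$ be the Banach space of all $s:\f\to\R$ for which
\[
\|s\|_{\B_q}^q=\sum_{p\in\qe}\ \sum_{m\le n}
\frac{|s(e^p_m)+s(e^p_{m+1})+\dots+s(e^p_n)|^q}{(n-m+1)^2}<\infty .
\]

\begin{theorem}\label{chart}
For $1<q<\infty$, the map that assigns to $h$ its shear function is a
homeomorphism of $T_q$ onto $\B_q$. On each bounded subset of $\B_q$,
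the quantities $\|s'-s\|_{\B_q}$ and $D_q(h_s,h_{s'})$ are comparable.
In particular, $s$ is the shear function of a Weil--Petersson
homeomorphism if and only if it belongs to the Hilbert space $\B_2$.
\end{theorem}

This answers Penner's question for the classes $T_q$. The closest earlier
result is due to \v{S}ari\'c, Wang and Wolfram \cite{SWW}. They proved
that square summability of the diamond shears is sufficient for
$h\in T_2$, that square summability of the shears is necessary, and that
neither condition is a characterization. The terms with $m=n$ in
$\|s\|_{\B_2}$ give their necessary condition. Theorem \ref{chart} is a
discrete counterpart of the description of $T_q$ by a Besov condition on
$\log h'$, due to Shen \cite{Shen} for $q=2$ and given for $q>1$ in
\cite{WM}. Dyadic sums of other kinds characterize the Weil--Petersson
class in \cite{Bishop,DMSST}. We do not use these results. Related work
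on shears includes the description of Zygmund vector fields in
\cite{Saric13}, and the real-analytic shear coordinates of \cite{SW} for
surfaces with an ideal triangulation of bounded valence and bounded shears.

All three theorems depend on the following construction. It gives a
quantitative form of the quasisymmetry criterion of
\cite{Saric10,Saric21}, under a hypothesis on $\D$ only.

\begin{theorem}\label{ext}
Let $s:\f\to\R$ satisfy $M=\sup_\D|\sigma_s|<\infty$. Then $h_s$ is the
restriction of the boundary map of an explicit homeomorphism $F_s$ of
$\h$, which is $Ce^{CM}$-bi-Lipschitz in the hyperbolic metric and
satisfies $\log K(F_s)\le CM$. Up to post-composition by an isometry,
the restriction of $F_s$ to each triangle of a fixed triangulation of
$\h$ depends on at most three values of $\sigma_s$.
\end{theorem}

It is noted in \cite{SWW} that no extension had been constructed from the
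shear function of a general quasisymmetric map. The extension in
\cite{SWW}, which follows an idea of Kahn and Markovic \cite{KM}, treats
square summable diamond shears. As in that work, we cut $\h$ along the
tree dual to $\f$. Inside each piece we use a dyadic subdivision, in the
spirit of Carleson's extension \cite{Carleson}.

Section 2 contains the proof of Theorem \ref{ext}. Section 3 bounds the
distortion of cross ratios by averages of the dilatation. Theorems
\ref{bilip} and \ref{lq} are proved in Section 4 and Theorem \ref{chart}
in Section 5. The examples are in Section 6.

\section{A triangulation adapted to the fans and proof of Theorem \ref{ext}}

Let $\xi=e^{i\pi/3}$. The center of the ideal triangle $(\infty,a,b)$,
$a<b$, is $a+(b-a)\xi$. A \emph{dyadic interval of level $j$} is an
interval $[n,n+2^j]$ with $n\in G_j$. It lies in a unique dyadic interval
of level $j+1$, its parent. We write $\hat I$ for the parent of $I$.

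Let $s:\f\to\R$ be arbitrary. For a tip $p$ and a dyadic interval
$I=[a,b]$, let $v_s(p,I)$ be the center of the ideal triangle with vertices
$h_s(p)$, $h_s(A_p(a))$, $h_s(A_p(b))$. After a M\"obius change of the
target that sends $h_s(p)$ to $\infty$, the points $x_n=h_s(A_p(n))$ form
an increasing sequence, and
\[
v_s(p,[a,b])=x_a+(x_b-x_a)\xi .
\]

For $Q=(p;m,k)\in\D$ put $I^-=[m-k,m]$ and $I^+=[m,m+k]$. The \emph{cell}
$P_s(Q)$ is the geodesic polygon with the successive vertices
\[
v_s(p,I^-),\quad v_s(p,I^+),\quad v_s(p,\hat I^+),\quad v_s(p,\hat I^-).
\]
It is a triangle if $\hat I^+=\hat I^-$. Otherwise $\hat I^+=[m,m+2k]$
and $\hat I^-=[m-2k,m]$, and we cut the cell into two triangles along the
diagonal from the first vertex to the third.

Let $\tau_s(Q)=(\tau_-,\tau_0,\tau_+)$ be the values of $\sigma_s$ at
$(p;m-k,k)$, $(p;m,k)$ and $(p;m+k,k)$. These three quadruples belong to
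$\D$, and each element of $\D$ is used for three quadruples $Q$.
Normalize $x_{m-k}=-1$ and $x_m=0$, and put
\[
\alpha=1+e^{-\tau_-},\qquad\beta=e^{\tau_0},\qquad\beta'=\beta(1+e^{\tau_+}).
\]
Then $x_{m-2k}=-\alpha$, $x_{m+k}=\beta$ and $x_{m+2k}=\beta'$. So each of
our triangles is congruent to one of
\begin{equation}\label{types}
(\xi^2,\ \beta\xi,\ \xi^2+\beta\xi),\qquad
(\xi^2,\ \beta\xi,\ \beta'\xi),\qquad
(\xi^2,\ \beta'\xi,\ \alpha\xi^2).
\end{equation}

We parametrize triangles by means of the hyperboloid model. The map
$z=x+iy\mapsto V(z)=y^{-1}(1,x,|z|^2)$ identifies $\h$ with a sheet of
$\{\av{V,V}=1\}$, where $\av{V,V}=V_0V_2-V_1^2$. One has
$\av{V(z),V(w)}=\cosh d(z,w)$. Given a triangle $(z_1,z_2,z_3)$ and a point
$t$ of the standard $2$-simplex, put
\[
W(t)=\sum_it_iV(z_i),\qquad \Psi(t)=W(t)/\av{W(t),W(t)}^{1/2}.
\]
This parametrization commutes with isometries, and its restriction to a
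side depends only on the endpoints of that side. For each of the three
types in \eqref{types}, let $\met_\tau$ be the pullback of the hyperbolic
metric tensor by $\Psi$. We use the maximum norm $|\tau|$ on $\R^3$.

\begin{lemma}\label{shape}
For every $\tau\in\R^3$ the triangles \eqref{types} are nondegenerate and
positively oriented. If $|\tau|,|\tau'|\le M$, then
\[
\met_{\tau'}\le Ce^{CM}\met_\tau\qquad\text{and}\qquad
\met_{\tau'}\le\exp\big(Ce^{CM}|\tau'-\tau|\big)\met_\tau .
\]
\end{lemma}

\begin{proof}
The map $z\mapsto(\operatorname{Re}z,|z|^2)$ preserves orientation and
sends geodesics to straight lines. So the orientation of a triangle is
the sign of the determinant $\Delta$ with rows
$(1,\operatorname{Re}z_i,|z_i|^2)$. For the three types, $\Delta$ equals
\[
\beta(1+\beta),\qquad\tfrac12(1+\beta)(1+\beta')(\beta'-\beta),\qquad
\tfrac12(1+\beta')(\alpha-1)(\alpha+\beta'),
\]
and these numbers are positive.

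Let $y_i=\operatorname{Im}z_i$,
$c_{ij}=\cosh d(z_i,z_j)=1+|z_i-z_j|^2/(2y_iy_j)$ and
$N=\sum c_{ij}t_it_j\ge1$. Differentiating $\Psi$ gives
\[
\met_\tau=N^{-2}\Big(\sum c_{ij}t_i\,dt_j\Big)^2-N^{-1}\sum c_{ij}\,dt_i\,dt_j ,
\]
and the area form of $\met_\tau$ is
$\Delta\,(2y_1y_2y_3)^{-1}N^{-3/2}\,dt_2\,dt_3$.

If $|\tau|\le M$, then $|z_i|$, $|\partial_\tau z_i|$, $1/y_i$ and
$1/\Delta$ are at most $Ce^{CM}$. Hence, in the coordinates $t_2,t_3$, the
coefficients of $\met_\tau$, their $\tau$-derivatives and
$1/\det\met_\tau$ are at most $Ce^{CM}$. It follows that the eigenvalues
of $\met_\tau$ lie between $C^{-1}e^{-CM}$ and $Ce^{CM}$, which gives the
first inequality. It also follows that
$|\partial_\tau\log\met_\tau(X,X)|\le Ce^{CM}$ for each vector $X\ne0$.
Integration along the segment from $\tau$ to $\tau'$ gives the second.
\end{proof}

We now check that for $s=0$ the triangles form a triangulation of $\h$.
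In the coordinate $A_p^{-1}$ the vertices of level $j$ are $n+2^j\xi$,
$n\in G_j$. The geodesic segments between consecutive ones form a graph
$\Gamma_j$ over $\R$, with heights between $2^{j-1}\sqrt3$ and $2^j$. These
graphs are disjoint. The cells with $k=2^j$ are positively oriented and
their boundaries add up to $\Gamma_j-\Gamma_{j+1}$, so they tile the strip
between the two graphs. Thus the cells at $p$ tile
\[
\Omega_p=A_p\big(\{z\in\h:|z-n|\ge1\text{ for all }n\in\z\}\big).
\]
The sets $\Omega_p$ are the closures of the components of the complement
of the tree dual to $\f$, and they form a locally finite tiling of $\h$.
We have therefore obtained a locally finite triangulation. It has at most
three congruence classes of triangles, so the distance between distinct
vertices is bounded below.

\begin{proof}[Proof of Theorem \ref{ext}]
Set $F_s(v_0(p,I))=v_s(p,I)$. This is consistent. A vertex of positive
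level belongs to only one tip. A vertex of level $0$ is the center of a
Farey triangle, and it is sent to the center of the image triangle
whichever of its three tips is used. Extend $F_s$ to each triangle by
matching the parametrizations $\Psi$. Then $F_s$ is continuous, and on
each closed triangle it is an orientation-preserving diffeomorphism,
determined up to an isometry by $\tau_s(Q)$. Also $F_0=id$.

Thus $F_s$ is a local homeomorphism away from the vertices. At a vertex,
the angles of the image triangles add up to a multiple of $2\pi$. Replace
$s$ by $\lambda s$, $0\le\lambda\le1$. The finitely many triangles at the
vertex move continuously with $\lambda$, and they never degenerate by Lemma
\ref{shape}. So the sum of the angles is always $2\pi$, and $F_s$ is a local
homeomorphism everywhere.

By Lemma \ref{shape}, $F_s$ changes the lengths of paths by a factor at
most $Ce^{CM}$ in either direction. Since $\h$ is complete, paths lift
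under $F_s$. Hence $F_s$ is a covering map, and so a $Ce^{CM}$-bi-Lipschitz
homeomorphism. In particular it is quasiconformal and extends to $\re$.

To identify the boundary map, fix $p$ and let $I_j$ be the dyadic interval
of level $j$ containing $[0,1]$. Then $v_0(p,I_j)\to p$. In the coordinate
in which $h_s(p)=\infty$, the images of two sibling intervals have lengths
whose ratio is between $e^{-M}$ and $e^M$. So the height of $v_s(p,I_j)$ is
multiplied by at least $1+e^{-M}$ at each step, and $v_s(p,I_j)\to h_s(p)$.
Therefore $F_s=h_s$ on $\qe$.

Finally, suppose that $s'$ also satisfies the hypothesis of the theorem,
and put
\[
M(Q)=\max\{|\tau_s(Q)|,|\tau_{s'}(Q)|\},\qquad
\delta(Q)=|\tau_{s'}(Q)-\tau_s(Q)|.
\]
The second inequality of Lemma \ref{shape}, applied in both directions, gives
\begin{equation}\label{local}
\log K_{F_{s'}\circ F_s^{-1}}\le Ce^{CM(Q)}\delta(Q)\qquad\text{a.e.\ on }P_s(Q).
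\end{equation}
Now compare $F_s$ with $F_0$. Using the second inequality of the lemma
when $|\tau_s(Q)|\le1$ and the first otherwise, we get
\begin{equation}\label{local0}
\log K_{F_s}\le C|\tau_s(Q)|\qquad\text{a.e.\ on }P_0(Q).
\end{equation}
In particular $\log K(F_s)\le CM$.
\end{proof}

\section{Two lemmas on the distortion of cross ratios}

In this section $Q$ is any positively ordered quadruple on $\re$. Let
$z(Q)$ be the center of the ideal triangle formed by its first three
points. Map $\h$ conformally onto a rectangle so that $Q$ goes to the
corners, and let $\omega_Q$ be the pullback of the area measure, normalized
to have mass one. For a quasiconformal map $f$ of $\h$ put
\[
\kappa(f,Q)=\int_\h K_f\,d\omega_Q .
\]
The first lemma is Gr\"otzsch's length--area inequality, expressed in terms
of cross ratios.

\begin{lemma}\label{grotzsch}
Let $\sigma=\log cr(Q)$ and $\sigma'=\log cr(f(Q))$. Then
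\[
\Big|\int_\sigma^{\sigma'}\frac{dt}{5+|t|}\Big|\le\log\kappa(f,Q).
\]
In particular,
$|\sigma'-\sigma|\le(5+\max\{|\sigma|,|\sigma'|\})\log\kappa(f,Q)$, and
$|\sigma'|\le5(\kappa(f,Q)-1)$ if $\sigma=0$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(f,Q)$. In the uniformizing coordinates, $f$ becomes a
map $\phi$ from $[0,a]\times[0,1]$ onto $[0,a']\times[0,1]$. Let $J_\phi$ be
its Jacobian. Since $|\phi_x|^2\le K_\phi J_\phi$, the Cauchy--Schwarz
inequality gives $a'\le\iint|\phi_x|\le(a\kappa a')^{1/2}$. In the same way
$a\le\iint|\phi_y|\le(a\kappa a')^{1/2}$. Hence $|\log(a'/a)|\le\log\kappa$.

By the classical relation between the modulus and the elliptic modular
function, $|\log(a'/a)|$ is the length of the interval between $e^\sigma$
and $e^{\sigma'}$ in the hyperbolic metric $\rho|dz|$ of curvature $-1$ on
$\mathbb{C}\setminus\{0,-1\}$; compare \cite[Lemma 1]{FanHu}. Hempel's
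inequality \cite{Hempel} states that $1/\rho(z)\le|z|(|\log|z||+c_0)$ with
$c_0=4.37\ldots$. The lemma follows.
\end{proof}

For a function $\varphi$ on $\h$ define
\[
U\varphi(z)=\int_\h e^{-d(z,w)}\varphi(w)\,dA(w).
\]

\begin{lemma}\label{kernel}
\textup{(a)} If $|\log cr(Q)|\le M$, then
$d\omega_Q(w)\le C(M)e^{-d(z(Q),w)}dA(w)$.

\textup{(b)} If $\log cr(Q_n)$ is bounded and $z(Q_n)$ leaves every compact
set, then $\limsup\kappa(f,Q_n)\le H(f)$.

\textup{(c)} Let $1<q<\infty$, and let $Z\subset\h$ be a set whose points are
at mutual distance at least $r>0$. Then
$\|U\varphi\|_{\ell^q(Z)}\le C(q,r)\|\varphi\|_{L^q(dA)}$.
\end{lemma}

\begin{proof}
(a) Work in the unit disk with $z(Q)=0$. The four points $a_i$ of $Q$ are at
mutual Euclidean distance at least $1/C(M)$. By the Schwarz--Christoffel
formula, $\omega_Q$ is proportional to $\prod|w-a_i|^{-1}$ times Euclidean
area. This density has integral at least $\pi/16$, and it is at most
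$C(M)/(1-|w|)$. Hence
\[
d\omega_Q\le C(M)(1-|w|)\,dA\le2C(M)e^{-d(0,w)}dA .
\]

(b) By (a), $\omega_{Q_n}(E)\to0$ for every compact set $E$, and $K_f$ is bounded.

(c) Write $z=x+iy$ and $w=u+iv$. We have
$e^{-d(z,w)}\le\cosh^{-2}(d(z,w)/2)=4yv/|z-\bar w|^2$. So for $0<\theta<1$,
\[
\int_\h e^{-d(z,w)}v^\theta\,dA(w)\le4\pi y\int_0^\infty\frac{v^{\theta-1}}{y+v}\,dv
=\frac{4\pi^2}{\sin\pi\theta}\,y^\theta .
\]
Let $q'=q/(q-1)$. Schur's test with the function $y^{1/(qq')}$ uses this
estimate for $\theta=1/q$ and $\theta=1/q'$, and shows that $U$ is bounded on
$L^q(dA)$. For $\varphi\ge0$ we have $U\varphi(z)\le e^{d(z,z')}U\varphi(z')$.
Average the $q$th power of this inequality over the disjoint disks of radius
$r/2$ about the points of $Z$, and sum.
\end{proof}

\section{Proofs of Theorems \ref{bilip} and \ref{lq}}

Every $Q\in\Q$ has cross ratio $1$. By Lemma \ref{grotzsch}, the shear
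function $s$ of any $h\in T$ therefore has finite shear norm. So Theorem
\ref{ext} applies, and $F_s$ is an extension of $h$.

\begin{proof}[Proof of Theorem \ref{bilip}]
We first bound $d_{AT}$ from above. We claim that for each $N$ the set
$\{Q\in\D:g(Q)<N\}$ is finite. Indeed, only finitely many pairs $(p,n)$
satisfy $g(e^p_n)<N$. If $(p;m,2^j)\in\D$ and $m\pm2^j=n$, then $n\in G_j$,
and this holds for only finitely many $j$. This proves the claim.

Consequently, for every $\varepsilon>0$, all but finitely many $Q\in\D$ satisfy
\[
M(Q)\le M+\varepsilon,\qquad\delta(Q)\le d_{AS}(s,s')+\varepsilon,\qquad
|\tau_s(Q)|\le d_{AS}(s,0)+\varepsilon .
\]
The cells of the exceptional $Q$ have compact union. Hence \eqref{local} and
\eqref{local0} give
\[
\log H(F_{s'}\circ F_s^{-1})\le Ce^{CM}d_{AS}(s,s'),\qquad
\log H(F_s)\le C\,d_{AS}(s,0).
\]
These imply the right-hand inequalities in \eqref{main1} and \eqref{main2}.

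For the other direction, choose $Q_n\in\Q$ with $g(Q_n)\to\infty$ and
$|\sigma_s(Q_n)-\sigma_{s'}(Q_n)|\to d_{AS}(s,s')$. The point
$z(p;m,k)=A_p(m-k+k\xi)$ lies in $\Omega_p$. A compact set meets finitely many
of the sets $\Omega_p$, and for each $p$ it contains finitely many of these
points. So $z(Q_n)$ leaves every compact set. The center is a proper
continuous function on the space of positively ordered triples, and $h$ acts
on this space as a homeomorphism. Hence $z(h(Q_n))$ also leaves every compact
set.

Let $f$ be any quasiconformal extension of $h'\circ h^{-1}$. The numbers
$\log cr(h(Q_n))=\sigma_s(Q_n)$ are bounded, so Lemma \ref{kernel}(b) gives
$\limsup\kappa(f,h(Q_n))\le H(f)$. By Lemma \ref{grotzsch},
\[
d_{AS}(s,s')\le(5+M)\log H(f).
\]
If $h=id$, the same lemma gives $d_{AS}(0,s')\le5(H(f)-1)$. Taking the
infimum over $f$ proves the left-hand inequalities.

For $d_S$ and $d_T$, apply \eqref{local} and \eqref{local0} on all cells, and
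apply Lemma \ref{grotzsch} to all the quadruples $h(Q)$ with the bound
$\kappa\le K(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
By \eqref{main1}, $d_{AS}(s,s')=0$ if and only if $[h]=[h']$, so $d_{AS}$
induces a metric on $AT$. By \eqref{main2} the two metrics have the same
bounded sets, and by \eqref{main1} they are comparable on each such set.
They therefore have the same Cauchy sequences and the same limits, and
$d_{AT}$ is complete. The argument for $T$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lq}]
Take first $f=F_{s'}\circ F_s^{-1}$. Since $M(Q)\le M$ and $\delta(Q)\le2M$,
the estimate \eqref{local} gives $K_f-1\le C(M)\delta(Q)$ on $P_s(Q)$. Each
cell has area at most $2\pi$, so
\[
D_q(h,h')^q\le C(q,M)\sum_{Q\in\D}\delta(Q)^q
\le3C(q,M)\|\sigma_{s'}-\sigma_s\|_{\ell^q(\D)}^q .
\]

Now let $f$ be any quasiconformal extension of $h'\circ h^{-1}$. Lemma
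\ref{grotzsch}, the inequality $\log\kappa\le\kappa-1$ and Lemma
\ref{kernel}(a) give
\begin{equation}\label{pointwise}
|\sigma_{s'}(Q)-\sigma_s(Q)|\le C(M)\,U(K_f-1)\big(z(h(Q))\big).
\end{equation}
For $Q=(p;m,k)\in\D$ we have $z(h(Q))=F_s(v_0(p,[m-k,m]))$. Each vertex of
the triangulation arises in this way from at most three quadruples. Since
$F_s$ is $C(M)$-bi-Lipschitz, the images of distinct vertices are at distance
at least $1/C(M)$. Lemma \ref{kernel}(c) now yields
\[
\|\sigma_{s'}-\sigma_s\|_{\ell^q(\D)}\le C(q,M)\|K_f-1\|_{L^q(dA)},
\]
and we take the infimum over $f$.
\end{proof}

\section{A linear characterization of $T_q$ through shears}

Fix $1<q<\infty$ and put $q'=q/(q-1)$. We first work in a single fan. For a
real sequence $u=(u_n)_{n\in\z}$ let
\[
[u]^q=\sum_{m<n}\frac{|u_n-u_m|^q}{(n-m)^2},
\]
so that $\|s\|_{\B_q}^q=\sum_p[u^p]^q$. In this section we identify a dyadic
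interval $[a,b]$ with the set of integers $a\le n<b$, and we write $\av{u}_I$
for the mean of $u$ on $I$. Let $\Pi$ be the set of pairs $(I^-,I^+)$ of
consecutive dyadic intervals of the same level. By \eqref{sigma}, the values
of $\sigma_s$ on the dyadic quadruples of a fan are the numbers
\[
\sigma_u(I^-,I^+)=\log\av{e^u}_{I^+}-\log\av{e^u}_{I^-},\qquad(I^-,I^+)\in\Pi .
\]

The next lemma is a discrete version of the classical trace theorem for
Besov spaces.

\begin{lemma}\label{trace}
For all sequences $u,u'$ we have
$[u'-u]\le C(q)\|\sigma_{u'}-\sigma_u\|_{\ell^q(\Pi)}$.
\end{lemma}

\begin{proof}
Let $S=\|\sigma_{u'}-\sigma_u\|_{\ell^q(\Pi)}$, $w=u'-u$ and
$Y(I)=\log\av{e^{u'}}_I-\log\av{e^u}_I$. Then $Y(\{n\})=w_n$, and
$Y(I^+)-Y(I^-)=(\sigma_{u'}-\sigma_u)(I^-,I^+)$. If $I^-$ and $I^+$ have the
same parent $J$, then
\[
\log\av{e^u}_J-\log\av{e^u}_{I^\mp}=\log\frac{1+e^{\pm\sigma_u(I^-,I^+)}}2,
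\]
which is a $1$-Lipschitz function of $\sigma_u(I^-,I^+)$. Therefore the numbers
\[
b_i=\Big(\sum_{I\text{ of level }i}|Y(I)-Y(\hat I)|^q\Big)^{1/q}
\]
satisfy $\sum_ib_i^q\le2S^q$.

Let $I_j(n)$ be the interval of level $j$ containing $n$. Given $m<n$, choose
$j\ge0$ with $2^{j-1}<n-m\le2^j$. Then $I_j(m)$ and $I_j(n)$ are equal or
consecutive, and
\[
|w_n-w_m|\le|w_n-Y(I_j(n))|+|Y(I_j(n))-Y(I_j(m))|+|w_m-Y(I_j(m))|.
\]
The weight $(n-m)^{-2}$ is at most $4^{1-j}$. A pair in $\Pi$ of level $j$
comes from at most $4^j$ pairs $(m,n)$. For a given $j$, each integer belongs
to at most $2^{j+1}$ pairs $(m,n)$. Hence
\[
[w]^q\le C(q)\Big(S^q+\sum_{j\ge0}2^{-j}\sum_n|w_n-Y(I_j(n))|^q\Big).
\]
Telescoping through the levels $i<j$ and using Minkowski's inequality, we
bound the inner sum by $(\sum_{i<j}2^{i/q}b_i)^q$. The double sum is thus at most
\[
\sum_j\Big(\sum_{i<j}2^{-(j-i)/q}b_i\Big)^q\le C(q)\sum_ib_i^q,
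\]
by Young's inequality for convolutions.
\end{proof}

The converse uses exponential integrability of John--Nirenberg type.

\begin{lemma}\label{converse}
If $[u],[u']\le R$, then
$\|\sigma_{u'}-\sigma_u\|_{\ell^q(\Pi)}\le C(q,R)[u'-u]$.
\end{lemma}

\begin{proof}
We may assume $R>0$. For a sequence $w$ and a pair $(I^-,I^+)\in\Pi$ of level
$j$, put
\[
O_w(I^-,I^+)^q=4^{-j}\sum_{m\in I^-,\,n\in I^+}|w_n-w_m|^q .
\]
A pair $m<n$ occurs at most once at each level $j$, and only if
$2^{j+1}>n-m$. Therefore
\begin{equation}\label{osc}
\sum_\Pi O_w^q\le\tfrac{16}3[w]^q .
\end{equation}

\medskip\noindent\textbf{Step 1.} We show that if $[u]\le R$, then every
dyadic interval $I$ satisfies
\begin{equation}\label{expint}
\big\langle\exp\big(q'|u-\av{u}_I|\big)\big\rangle_I\le C(q,R).
\end{equation}
For an interval $J$ with children $J^\pm$, put
$c_J=\frac12|\av{u}_{J^+}-\av{u}_{J^-}|$. Then $c_J\le\frac12O_u(J^-,J^+)$, so
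\eqref{osc} gives $\sum_Jc_J^q\le R_1^q$ with $R_1=3R$.

For $n\in I$, let $I=J_0\supset J_1\supset\dots\supset J_j=\{n\}$ be the dyadic
intervals between $I$ and $\{n\}$. Put $d_i(n)=\av{u}_{J_{i+1}}-\av{u}_{J_i}$
for $i<j$, and $d_i(n)=0$ for $i\ge j$. Then $u_n-\av{u}_I=\sum_id_i(n)$, and
$|d_i(n)|=c_{J_i}$ for $i<j$. Consequently
\[
\sum_i|d_i(n)|^q\le R_1^q,\qquad\av{|d_i|^q}_I\le2^{-i}R_1^q .
\]
Let $N\ge0$. The first bound and H\"older's inequality give
$|\sum_{i<N}d_i|\le R_1N^{1/q'}$. The second bound and Minkowski's inequality
give $\av{|\sum_{i\ge N}d_i|^q}_I\le C(q)2^{-N}R_1^q$. By Chebyshev's
inequality, the proportion of $n\in I$ with
$|u_n-\av{u}_I|>R_1(N^{1/q'}+1)$ is at most $C(q)2^{-N}$. So the left side of
\eqref{expint} is at most
\[
e^{q'R_1}+C(q)\sum_{N\ge0}2^{-N}\exp\big(q'R_1((N+1)^{1/q'}+1)\big),
\]
and this series converges because $q'>1$.

\medskip\noindent\textbf{Step 2.} Let $w=u'-u$ and $u^t=u+tw$ for
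$0\le t\le1$, so that $[u^t]\le R$. Fix a pair $(I^-,I^+)$ of level $j$, and
put $\rho^\pm=e^{u^t}/\av{e^{u^t}}_{I^\pm}$ on $I^\pm$. These weights have mean
one, and hence
\[
\frac{d}{dt}\sigma_{u^t}(I^-,I^+)
=4^{-j}\sum_{m\in I^-,\,n\in I^+}(w_n-w_m)\rho^+_n\rho^-_m .
\]
By Jensen's inequality, $\rho^\pm\le\exp(u^t-\av{u^t}_{I^\pm})$. H\"older's
inequality and \eqref{expint} then bound the absolute value of the derivative
by $C(q,R)O_w(I^-,I^+)$. Integrate in $t$ and apply \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chart}]
Raise the inequalities of Lemmas \ref{trace} and \ref{converse} to the power
$q$ and sum over the tips. We obtain
\begin{align}
\|s'-s\|_{\B_q}&\le C(q)\|\sigma_{s'}-\sigma_s\|_{\ell^q(\D)}
&&\text{for all }s,s',\label{one}\\
\|\sigma_{s'}-\sigma_s\|_{\ell^q(\D)}&\le C(q,R)\|s'-s\|_{\B_q}
&&\text{if }\|s\|_{\B_q},\|s'\|_{\B_q}\le R.\label{two}
\end{align}

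If $h\in T_q$ has shear function $s$, then $\sigma_s\in\ell^q(\D)$ by Theorem
\ref{lq}, and $s\in\B_q$ by \eqref{one}. Conversely, let $\|s\|_{\B_q}\le R$.
By \eqref{two}, $\sigma_s$ is bounded by $C(q,R)$ in $\ell^q(\D)$, and hence
also in $\ell^\infty(\D)$. By Theorem \ref{ext} and Lemma \ref{grotzsch}, $s$
is the shear function of an element $h_s$ of $T$ with shear norm at most
$C(q,R)$. By Theorem \ref{lq}, $h_s\in T_q$. Thus the shear map is a bijection
from $T_q$ onto $\B_q$. The comparison with $D_q$ on bounded sets follows from
\eqref{one}, \eqref{two} and Theorem \ref{lq}.

We next show that the inverse map is continuous. Write $\mu_s=\mu_{F_s}$. By
the composition formula for Beltrami coefficients,
\[
|\mu_{s'}-\mu_s|\le2\Big|\frac{\mu_{s'}-\mu_s}{1-\overline{\mu_s}\mu_{s'}}\Big|
\le\big(\log K_{F_{s'}\circ F_s^{-1}}\big)\circ F_s .
\]
If $\|s\|_{\B_q},\|s'\|_{\B_q}\le R$, then by \eqref{local} the right side is
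at most $C(q,R)\delta(Q)$ on $P_0(Q)$. Together with \eqref{two}, and since
$\mu_0=0$, this shows that $s\mapsto\mu_s$ maps $\B_q$ into $\M_q$ and is
Lipschitz on bounded sets. Hence $s\mapsto h_s$ is continuous into $T_q$.

Finally, let $\mu_n\to\mu$ in $\M_q$, and let $s_n,s$ be the shear functions of
the corresponding points of $T_q$. The normalized quasiconformal maps converge
on $\re$, so $\sigma_{s_n}\to\sigma_s$ pointwise. Their dilatations are
uniformly bounded. Thus \eqref{pointwise}, applied with $h=id$, gives
\[
|\sigma_{s_n}(Q)|\le C'\,(U|\mu_n|)(z(Q)),\qquad Q\in\D,
\]
with $C'$ independent of $n$. By Lemma \ref{kernel}(c) the right side converges
in $\ell^q(\D)$, so its tails are small uniformly in $n$. It follows that
$\sigma_{s_n}\to\sigma_s$ in $\ell^q(\D)$, and $s_n\to s$ in $\B_q$ by
\eqref{one}. By the definition of the quotient topology, the shear map is
continuous on $T_q$.
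\end{proof}

\section{Three examples}

By \eqref{sigma}, $|\sigma_s(Q)-\sigma_{s'}(Q)|$ is at most the oscillation of
$u'-u$ in the fan of $Q$. Therefore
\begin{equation}\label{crude}
d_S(s,s')\le\sup_p\sum_n|s(e^p_n)-s'(e^p_n)|.
\end{equation}
Since $d_{AS}\le d_S$ and $d_{AT}\le d_T$, the first two examples apply to both
versions of Theorem \ref{bilip}.

\begin{example}[The linear factor is needed]\label{ex1}
Let $t>0$. Let $h(x)=x$ for $x\ge0$ and $h(x)=e^{-t}x$ for $x<0$, and let
$h'=h|h|$. The only nonzero shear of $h$ is $s(e^\infty_0)=t$, so
$d_S(s,0)\le t$. The map $z\mapsto z|z|$ is $2$-quasiconformal. Hence
$d_T(h,h')\le\frac12\log2$, and $d_S(s',0)\le2t+5$ by Lemma \ref{grotzsch}. On
the other hand, $\sigma_s(\infty;0,k)=t$ and $\sigma_{s'}(\infty;0,k)=2t$ for
all $k$. Thus $d_{AS}(s,s')\ge t$, while $M\le2t+5$.
\end{example}

\begin{example}[The exponential factor is needed]\label{ex2}
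Let $\gamma(z)=(2z+1)/(z+1)$. The edges $e^\infty_0$ and $e^\infty_1$ cross the
axis of $\gamma$. Hence their $\av{\gamma}$-orbits are distinct, and each orbit
has at most one edge in any fan. Let $s$ equal $a$ on the first orbit, $b$ on
the second, and $0$ elsewhere. By \eqref{crude} it has shear norm at most
$|a|+|b|$, so it is induced by some $h\in T$.

Since $s$ is $\gamma$-invariant, $\gamma_s=h\circ\gamma\circ h^{-1}$ is a
M\"obius map. We have $h(-1)=-e^{-a}$ and $h(2)=1+e^b$, and $\gamma$ sends
$-1,0,\infty$ to $\infty,1,2$. Therefore
\[
\gamma_s(z)=\frac{(1+e^b)z+e^{-a}}{z+e^{-a}},
\]
and the translation length $\ell$ of $\gamma_s$ satisfies
\begin{equation}\label{length}
2\cosh\frac\ell2=2\cosh\frac{a+b}2+e^{(a-b)/2}.
\end{equation}

For two such maps $h,h'$ we claim that
$d_{AT}([h],[h'])\ge\frac12|\log(\ell'/\ell)|$. Take coordinates in which
$\gamma_s$ and $\gamma_{s'}$ are multiplication by $e^\ell$ and $e^{\ell'}$,
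and let $f$ be a quasiconformal extension of $h'\circ h^{-1}$. The quadruple
$Q_n=(-e^{n\ell},-1,1,e^{n\ell})$ has $\log cr(Q_n)=n\ell+O(1)$, and
equivariance gives $\log cr(f(Q_n))=n\ell'+O(1)$. Neither cross ratio changes
when $Q_n$ is replaced by $\gamma_s^N(Q_n)$. Apply Lemmas \ref{grotzsch} and
\ref{kernel}(b) as $N\to\infty$, and then let $n\to\infty$. This gives
$|\log(\ell'/\ell)|\le\log H(f)$, which proves the claim.

Now let $t$ be large and $\varepsilon=e^{-t/2}$, and take $(a,b)=(-t,t)$ and
$(a',b')=(-t+\varepsilon,t+\varepsilon)$. By \eqref{length},
$\ell\sim2e^{-t/2}$ and $\ell'/\ell\to\sqrt2$ as $t\to\infty$. So
$d_{AT}([h],[h'])$ stays bounded away from $0$, whereas \eqref{crude} gives
$d_S(s,s')\le2e^{-t/2}$ and $M\le2t$. Thus the factor on the right of
\eqref{main1} must grow at least like $e^{M/4}$. Comparing with $(a,b)=(0,0)$,
we also get $d_{AT}([h],[id])\ge t/4-C$. So the linear upper bound in
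\eqref{main2} has the right order.
\end{example}

\begin{example}[The limit must be uniform in the tip]\label{ex3}
For $n\ge1$ consider the Farey quadrilateral with vertices $2n$, $2n+\frac13$,
$2n+\frac12$, $2n+1$. Put the shears $1,-1,1,-1$ on its four successive sides;
this is a diamond shear in the sense of \cite{SWW}. Let $s=0$ on all other
edges. Each fan carries either no nonzero shear, or two with sum zero. So $s$
has finite shear norm by \eqref{crude}, and each sequence $u^p$ is constant
outside a finite set.

Fix $p$ and let $g(p;m,k)\to\infty$, so that $|m-k|$ and $|m+k|$ tend to
infinity. If $[m-k,m+k]$ misses the finite set, then $\sigma_s(p;m,k)=0$. Along
the remaining pairs $k\to\infty$, and $\sigma_s(p;m,k)\to0$ by \eqref{sigma}.
Thus the limit vanishes in every single fan. But $|\sigma_s|=1$ on infinitely
many elements of $\D$, so $d_{AS}(s,0)\ge1$. By Theorem \ref{bilip}, $h_s$ is
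not symmetric.
\end{example}

\end{document}
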